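\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}[1]{\textup{($\mathcal C$.#1)}}

\title{A short proof of the central limit theorem for linear and bilinear statistics of critical point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

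\begin{abstract}
This paper gives a short, self-contained proof of the central limit theorem of Chevallier, Coeurjolly and Waagepetersen for linear and bilinear statistics of the critical points of a Gaussian random field, including the series for the limiting covariance matrix. The theorem yields joint asymptotic normality of the estimators of the intensity and of a modified Ripley's $K$-function. Our argument rests on a direct second moment bound for the smoothed Kac integral, and on the observation that weak convergence of this integral is sufficient. It needs no fourth moment of the number of critical points, no Arcones-type inequality and no multiple Wiener-It\^o integrals. As a by-product, the required smoothness of the field drops from $C^5$ to $C^{2+\alpha}$ for any $\alpha>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

The maxima, minima and saddle points of a smooth Gaussian random field form a spatial point pattern. Chevallier, Coeurjolly and Waagepetersen~\cite{CCW} developed these critical point processes as statistical models. Point process models are commonly fitted through the intensity and Ripley's $K$-function~\cite{MW}, which are estimated by a sum over points (a linear statistic) and a sum over pairs of points (a bilinear statistic). The main theorem of~\cite{CCW}, its Theorem~8, states that such statistics are jointly asymptotically Gaussian as the observation window grows.

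Linear statistics have a substantial literature. Building on~\cite{KL}, the papers \cite{EL,Nic,ADD} obtain central limit theorems for numbers of critical points from a Hermite expansion and the fourth moment theorem. The same two tools are used in~\cite{Gass} under weaker integrability conditions. For infinitely smooth fields, \cite{AGLS} proceeds instead by estimating all cumulants of the number of critical points.

For bilinear statistics, the only proof we know of is the one in \cite[Appendices~H--K]{CCW}. It first shows that the smoothed counting integral of Kac~\cite{Kac} converges in $L^4$. This relies on the moment theorem of Gass and Stecconi~\cite{GS} and is the reason for assuming five derivatives. It then bounds Hermite coefficients through $L^p$ asymptotics of Hermite polynomials~\cite{LC}, and the tail of the expansion through an Arcones-type inequality~\cite{Arc,Sou}. Three limiting covariances are computed separately. Finally, the statistics are rewritten as multiple Wiener-It\^o integrals, and three kinds of contractions are estimated in order to apply a criterion from~\cite{PT}.

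The aim of this paper is to prove the theorem without any of these results. Our main contribution is Lemma~\ref{lem:local}, which bounds the second moment of the smoothed count of points, or of pairs, by the squared $L^2$ norm of the test function. Its proof is a Taylor expansion followed by two changes of variables. The bound gives weak convergence in $L^2$, which is all that is needed to identify the Hermite expansion (Proposition~\ref{prop:chaos}). It also leads to one covariance inequality for points and pairs together (Proposition~\ref{prop:cov}). In the proof of Theorem~\ref{thm:clt}, this inequality removes the edge effects, gives all limiting covariances and controls the tail of the expansion. What remains is a polynomial functional of the field, whose cumulants are bounded in a few lines.

Several ingredients are borrowed. The plan of expanding, truncating, and treating near and distant cells separately comes from~\cite{KL,EL}, and the form of the expansion for pairs is due to~\cite{CCW}. Uniform bounds on Hermite functions are already used in~\cite{EL} for the coefficients of the Dirac mass. Difference quotients are the usual device for second moments of numbers of zeros, see e.g.~\cite{EF,AL}. The argument excluding degenerate critical points is that of~\cite{AAL}, and the treatment of polynomial functionals by diagrams follows Breuer and Major~\cite{BM}.

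Section~\ref{sec:background} fixes notation and states the classical facts that we use. Section~\ref{sec:results} presents the assumptions and results and compares them with those of~\cite{CCW}. Section~\ref{sec:conclusion} mentions what remains open. The proofs are in Appendices~\ref{app:local}--\ref{app:clt}.

\section{Background on critical points and Hermite polynomials}\label{sec:background}

\subsection{Gaussian random fields and critical point processes}

Let $\bX=\{X(t),t\in\R^d\}$, $d\ge1$, be a centered, stationary and isotropic Gaussian random field with covariance function $c(t)=c_2(\|t\|^2)$. Its gradient and Hessian are $X'(t)$ and $X''(t)$. We identify a symmetric matrix with its upper triangle, so that $\check X(t)=\{X'(t),X''(t)\}$ has dimension $D=d+d(d+1)/2$.

Fix a nonempty set $\cL\subseteq\{0,\dots,d\}$. For a symmetric matrix $M$, let $\iota_\cL(M)$ equal $1$ if the number of negative eigenvalues of $M$ lies in $\cL$, and $0$ otherwise. The critical point process is
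\[
\bY_\cL=\big\{t\in\R^d: X'(t)=0,\ \iota_\cL\{X''(t)\}=1\big\}.
\]
We write $\rho_\cL$ for its intensity and $g_\cL$ for its pair correlation function. Two distances $0<\eta<R$ are fixed throughout. With $B(0,\eta,r)=\{u:\eta\le\|u\|\le r\}$, the modified $K$-function is $K_{\eta,\cL}(r)=\int_{B(0,\eta,r)}g_\cL(\|u\|)\dd u$.

\subsection{Hermite polynomials and diagrams}\label{sec:hermite}

For a multi-index $a\in\mathbb N^\ell$, let $|a|=\sum_i a_i$, $a!=\prod_i a_i!$ and $H_{\otimes a}(y)=\prod_iH_{a_i}(y_i)$, where the $H_n$ are the monic Hermite polynomials. The $H_{\otimes a}$ form an orthogonal basis of $L^2$ of the standard Gaussian measure on $\R^\ell$, with squared norms $a!$. We use two further facts about them.

The first is Cram\'er's inequality \cite[22.14.17]{AS}, which in this normalization reads
\begin{equation}\label{eq:cramer}
|H_{\otimes a}(y)|\le 1.1^{\ell}\sqrt{a!}\,\exp(\|y\|^2/4),\qquad y\in\R^\ell .
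\end{equation}

The second is the diagram formula \cite[Theorem~3.12]{Jan}. Let $Y_1,\dots,Y_p$ be jointly Gaussian vectors, each of them standard, and let $a_1,\dots,a_p$ be multi-indices. Attach $|a_l|$ legs to a vertex $l$, of which $(a_l)_i$ carry the $i$th coordinate of $Y_l$. A diagram is a partition of all legs into pairs, each joining two different vertices. Its weight is the product of the covariances of the paired variables. Then $\E\prod_lH_{\otimes a_l}(Y_l)$ is the sum of the weights of all diagrams.

Sorting diagrams by their connected components, and comparing with the relation between moments and cumulants, shows that the joint cumulant of the $H_{\otimes a_l}(Y_l)$ is the sum over connected diagrams. For $p=2$ there is no diagram unless $|a_1|=|a_2|=q$, and then there are $q!$ of them.

\section{Asymptotics for linear and bilinear statistics}\label{sec:results}

\subsection{Assumptions and discussion}

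To ease comparison, the conditions carry the labels they have in~\cite{CCW}.
\begin{description}
\item[\cond1{$[2+\alpha]$}] For some $\alpha\in(0,1)$, almost surely, $\bX$ is twice continuously differentiable and its Hessian is locally $\alpha$-H\"older.
\item[\cond4] For $p=1,\dots,4$ and $r>0$ we have $r^p|c_2^{(p)}(r^2)|\le\Xi(r)$, where $\Xi$ is decreasing and $\int_0^\infty r^{d-1}\Xi(r)\dd r<\infty$.
\item[\cond5] The vector $\{\check X(0),\check X(u)\}$ is non-degenerate whenever $\eta\le\|u\|\le R$.
\end{description}
These conditions follow from those of \cite[Theorem~8]{CCW}. That theorem assumes \cond4 and \cond5, five continuous derivatives, and joint non-degeneracy of the derivatives of orders one to four. For the Mat\'ern model, our smoothness condition holds for regularity parameter $\nu>2$, while five derivatives require $\nu>5$.

\subsection{The statistics and a common framework}\label{sec:framework}

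Let $W_n=[-n/2,n/2]^d$ and write $\bt=(t^{(1)},t^{(2)})$. The statistics of interest are
\[
\Phi_{1,n}=\sum_{t\in\bY_\cL\cap W_n}\phi_{1,n}(t),\qquad
\Phi_{2,n}=\sum_{\bt\in(\bY_\cL\cap W_n)^2}\phi_{2,n}(\bt).
\]
The functions $\phi_{1,n}$ are bounded and Borel, and are set to zero outside $W_n$. We assume that, for some bounded function $\phi_1$,
\begin{equation}\label{eq:phi1}
n^d\phi_{1,n}(n\,\cdot)\to\phi_1\quad\text{in }L^2(\R^d).
\end{equation}
For a bounded Borel function $\phi_2$ vanishing outside $[\eta,R]$, and $n>R$, we take
\begin{equation}\label{eq:phi2}
\phi_{2,n}(\bt)=\frac{\phi_2(\|t^{(1)}-t^{(2)}\|)}{|W_n\cap(W_n+t^{(1)}-t^{(2)})|},
\end{equation}
with $0/0=0$. The intensity estimator $\hat\rho_\cL$ is $\Phi_{1,n}$ for $\phi_{1,n}=n^{-d}\one_{W_n}$. The estimator $\hat K_{\eta,\cL}(r)$ is $\Phi_{2,n}/\hat\rho_\cL^2$ for $\phi_2=\one_{[\eta,r]}$.

We treat both statistics as sums over one space. By continuity, \cond5 still holds on an interval $[\eta_0,R_0]$ with $0<\eta_0<\eta$ and $R_0>R$. Let $T$ be the disjoint union of the open sets
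\[
T_1=\R^d\quad\text{and}\quad T_2=\{\bt\in(\R^d)^2:\eta_0<\|t^{(1)}-t^{(2)}\|<R_0\},
\]
each with its Lebesgue measure. From now on $\bt=(t^{(i)})_{i\le k}$ denotes an element of $T_k$ for $k=1$ or $2$. For $j\in\Z^d$, the \emph{cell} $\Delta_j$ consists of those $\bt\in T$ whose last point $t^{(k)}$ lies in $j+[0,1)^d$. The cells partition $T$ and have the same finite measure. A \emph{test function} is a bounded Borel function $h$ on $T$ vanishing outside finitely many cells. We write $\|h\|_2$ for its norm in $L^2(T)$ and set
\[
\Phi(h)=\sum_{t\in\bY_\cL}h(t)+\sum_{\bt\in\bY_\cL^2\cap T_2}h(\bt).
\]

Let $\check X(\bt)=\{\check X(t^{(i)})\}_{i\le k}$ and $\Sigma(\bt)=\Var\{\check X(\bt)\}$. By stationarity and compactness,
\begin{equation}\label{eq:nd}
\text{the eigenvalues of $\Sigma(\bt)$, $\bt\in T$, lie in a fixed compact subset of $(0,\infty)$.}
\end{equation}
Choose square matrices $A(\bt)$, measurable in $\bt$ and invariant under translation of $\bt$, such that $\check Y(\bt)=A(\bt)\check X(\bt)$ is standard Gaussian. One choice is $\Sigma(\bt)^{-1/2}$.

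The letter $\kappa$ denotes a positive constant that may change from line to line. Unless stated otherwise, it depends only on the law of $\bX$ and on $\alpha,\eta_0,R_0$.

\subsection{Second moment bound and Hermite expansion}

Write a value of $\check X(\bt)$ as $(v,m)$, where $v=(v_i)_{i\le k}$ collects the gradients and $m=(m_i)_{i\le k}$ the Hessians. Let $p_\bt(v,m)$ be the density of $\check X(\bt)$ and let $J(m)=\prod_i|\det m_i|\,\iota_\cL(m_i)$. With $\delta_\eps$ the uniform density on the open ball of radius $\eps$ around $0\in\R^d$, the smoothed Kac integral is
\[
\Phi_\eps(h)=\int_Th(\bt)\xi_\eps(\bt)\dd\bt,\qquad
\xi_\eps(\bt)=\prod_{i\le k}\delta_\eps\{X'(t^{(i)})\}\,|\det X''(t^{(i)})|\,\iota_\cL\{X''(t^{(i)})\}.
\]

\begin{lemma}\label{lem:local}
Assume \cond1$[2+\alpha]$ and \cond5. For every $\eps>0$ and every test function $h$ vanishing outside a single cell, $\E\{\Phi_\eps(h)^2\}\le\kappa\|h\|_2^2$.
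\end{lemma}

The proof is in Appendix~\ref{app:local}. The square of a sum over pairs involves four points, but the two points of a pair stay at distance at least $\eta_0$. Points can therefore collide only two at a time, and a first order Taylor expansion handles each collision. The fourth moment of the number of critical points also involves collisions of three and four points, which are much harder to control and play no role here.

For $\bt\in T_k$ and $a\in\mathbb N^{kD}$, define the Hermite coefficient $d_a(\bt)=d_a(\bt;0)$, where
\begin{equation}\label{eq:da}
d_a(\bt;v)=\frac1{a!}\int H_{\otimes a}\{A(\bt)(v,m)\}\,J(m)\,p_\bt(v,m)\dd m .
\end{equation}
For $q\ge0$, set
\[
P_q(\bt)=\sum_{|a|=q}d_a(\bt)H_{\otimes a}\{\check Y(\bt)\},\qquad
\Pi_q(h)=\int_Th(\bt)P_q(\bt)\dd\bt .
\]

\begin{proposition}\label{prop:chaos}
Assume \cond1$[2+\alpha]$ and \cond5. Then $|d_a(\bt)|\le\kappa/\sqrt{a!}$ for all $a$ and $\bt$. For every test function $h$, we have the orthogonal expansion $\Phi(h)=\sum_{q\ge0}\Pi_q(h)$ in $L^2$, with $\Pi_0(h)=\E\{\Phi(h)\}$. If $h$ vanishes outside a single cell, then $\E\{\Phi(h)^2\}\le\kappa\|h\|_2^2$.
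\end{proposition}

This is proved in Appendix~\ref{app:chaos}. Adding the decay condition gives the next inequality, proved in Appendix~\ref{app:cov}.

\begin{proposition}\label{prop:cov}
Assume \cond1$[2+\alpha]$, \cond4 and \cond5. There is a summable function $\omega:\Z^d\to[0,\infty)$ such that, for all test functions $h$ and $\tilde h$ vanishing outside $\Delta_i$ and $\Delta_j$ respectively,
\begin{equation}\label{eq:cov}
\sum_{q\ge1}\big|\Cov\{\Pi_q(h),\Pi_q(\tilde h)\}\big|\le\omega(i-j)\,\|h\|_2\|\tilde h\|_2 .
\end{equation}
Consequently, every test function $h$ satisfies
\begin{equation}\label{eq:var}
\Var\{\Phi(h)\}\le\kappa\|h\|_2^2 .
\end{equation}
\end{proposition}

\subsection{Limiting variance and asymptotic normality}

For $\bt,\bs\in T$, let
\[
\gamma_q(\bt,\bs)=\E\{P_q(\bt)P_q(\bs)\}=\sum_{|a|=|b|=q}d_a(\bt)d_b(\bs)\,\E\big[H_{\otimes a}\{\check Y(\bt)\}H_{\otimes b}\{\check Y(\bs)\}\big].
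\]
With $t$ ranging over $\R^d$ and $u,v$ over $B(0,\eta,R)$, define
\begin{align}
\mathcal V(\phi_1)&=\Big(\int\phi_1^2\Big)\sum_{q\ge1}\int\gamma_q(t,0)\dd t,\label{eq:V1}\\
\mathcal C(\phi_1,\phi_2)&=\Big(\int\phi_1\Big)\sum_{q\ge1}\iint\phi_2(\|v\|)\,\gamma_q\{t,(v,0)\}\dd v\dd t,\label{eq:C}\\
\mathcal V(\phi_2)&=\sum_{q\ge1}\iiint\phi_2(\|u\|)\phi_2(\|v\|)\,\gamma_q\{(t+u,t),(v,0)\}\dd u\dd v\dd t.\label{eq:V2}
\end{align}

\begin{theorem}\label{thm:clt}
Assume \cond1$[2+\alpha]$, \cond4 and \cond5.

\noindent(i) Let $\phi_{1,n}$ and $\phi_{2,n}$ satisfy \eqref{eq:phi1} and \eqref{eq:phi2}, and let $\mathring\Phi_n$ be the vector $(\Phi_{1,n},\Phi_{2,n})^\top$ minus its mean. The series \eqref{eq:V1}--\eqref{eq:V2} converge absolutely and, as $n\to\infty$,
\[
n^d\,\Var(\mathring\Phi_n)\to\Sigma(\phi_1,\phi_2)=
\begin{pmatrix}\mathcal V(\phi_1)&\mathcal C(\phi_1,\phi_2)\\ \mathcal C(\phi_1,\phi_2)&\mathcal V(\phi_2)\end{pmatrix},
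\qquad
n^{d/2}\mathring\Phi_n\xrightarrow{\mathcal D}\mathcal N\{0,\Sigma(\phi_1,\phi_2)\}.
\]
(ii) For $\eta\le r_1<\dots<r_m\le R$, the vector
\[
n^{d/2}\big\{\hat\rho_\cL-\rho_\cL,\ \hat K_{\eta,\cL}(r_1)-K_{\eta,\cL}(r_1),\dots,\hat K_{\eta,\cL}(r_m)-K_{\eta,\cL}(r_m)\big\}^\top
\]
converges in distribution to a centered Gaussian vector, whose covariance matrix is given in Appendix~\ref{app:ii}.
\end{theorem}

The proof is in Appendix~\ref{app:clt}. The series are those of \cite[Theorem~7]{CCW}. Indeed, $d_a(\bt)$ is the density of the gradients at zero times a conditional expectation, which is how \cite{CCW} writes it. If $A(\bt)$ first expresses the derivatives in an orthonormal frame aligned with $t^{(2)}-t^{(1)}$ and then standardizes them, isotropy gives the radial coefficients used there. The variable $w$ in the formula for $\mathcal V(\phi_2)$ in~\cite{CCW} is our $t+u-v$. If $\cL$ is invariant under $\ell\mapsto d-\ell$, the substitution $m\mapsto-m$ in~\eqref{eq:da} shows that the terms with odd $q$ vanish.

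Our statement corrects the printed one in two places.

First, \cite{CCW} states~\eqref{eq:phi1} as a pointwise limit, and its Appendix~K also uses $\sup|\phi_{1,n}|=O(n^{-d})$. These two properties imply~\eqref{eq:phi1} by dominated convergence. The pointwise limit alone is not sufficient. To see this, take $\phi_{1,n}=n^{-d/2}\one_B$, where $B\subset W_1\setminus\{0\}$ is a cube with $0<\rho_\cL|B|<1$. The functions $n^d\phi_{1,n}(n\,\cdot)$ and their Fourier transforms tend to zero everywhere. Yet the first coordinate of $n^{d/2}\mathring\Phi_n$ is the nonzero variable $\#(\bY_\cL\cap B)-\rho_\cL|B|$ for all $n$.

Second, \cite{CCW} has $\phi_1(0)$ where \eqref{eq:C} has $\int\phi_1$. The former cannot be right in general, since changing $\phi_{1,n}$ at the origin almost surely leaves $\Phi_{1,n}$ unchanged. Both factors equal one for the intensity estimator.

\section{Conclusion and perspectives}\label{sec:conclusion}

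The only estimate on nearby critical points that the central limit theorem requires is the second moment bound of Lemma~\ref{lem:local}. Two questions raised in~\cite{CCW} are not settled here. One is the case $\eta=0$, where three or four points can collide and \eqref{eq:nd} fails. The other is whether the limiting variance of a bilinear statistic is positive. For results on positivity in the linear case, see~\cite{Nic,ADD,Gass}.

\appendix

\section{Proof of Lemma~\ref{lem:local}}\label{app:local}

By stationarity we may assume that the cell is $\Delta_0$. Cut it into finitely many pieces, each contained in $T_1$ or $T_2$ and of diameter at most $r_0$, where $r_0\le1$ is chosen below. By the triangle inequality it suffices to consider $h$ vanishing outside one piece $U\subset T_k$.

\paragraph{Step 1: difference quotients.}
Let $\bt,\bs\in U$. For $i\le k$ put $z_i=s^{(i)}-t^{(i)}$, $r_i=\|z_i\|$ and $\theta_i=z_i/r_i$, ignoring the null set where some $r_i$ is zero. Write
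\begin{equation}\label{eq:taylor}
B_i=\frac{X'(s^{(i)})-X'(t^{(i)})}{r_i}=X''(t^{(i)})\theta_i+r_i^\alpha Z_i,
\end{equation}
where $Z_i=r_i^{-\alpha}\int_0^1\{X''(t^{(i)}+\tau z_i)-X''(t^{(i)})\}\theta_i\dd\tau$. By the H\"older condition, the Gaussian vectors $Z_i$ are dominated by one finite random variable as $\bt,\bs$ range over $\Delta_0\cap T_k$. They thus form a tight family, so their variances are bounded.

The vector $\{X'(t^{(i)}),X''(t^{(i)})\theta_i\}_{i\le k}$ is the image of $\check X(\bt)$ under a surjective linear map, since $M\mapsto M\theta_i$ maps the symmetric matrices onto $\R^d$. By~\eqref{eq:nd} and compactness of the unit sphere, the eigenvalues of its covariance matrix lie in a fixed compact subset of $(0,\infty)$. By~\eqref{eq:taylor}, we can fix $r_0$ so small that the same is true of
\[
V=\{X'(t^{(i)}),B_i\}_{i\le k}.
\]

\paragraph{Step 2: a convolution kernel.}
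Let $G$ be the Gaussian vector formed by all $X''(t^{(i)})$, $X''(s^{(i)})$ and $Z_i$. Its variance is bounded. Hadamard's inequality gives $|\det M|\le\|M\theta\|\,\|M\|^{d-1}$ for a unit vector $\theta$, so by~\eqref{eq:taylor},
\[
|\det X''(t^{(i)})|\,|\det X''(s^{(i)})|\le\kappa\,(\|B_i\|+r_i^\alpha)\,(1+\|G\|)^{2d}.
\]
Given $V=y$, where $y=(x_i,b_i)_{i\le k}$, the vector $G$ is Gaussian with mean of norm at most $\kappa\|y\|$ and covariance matrix at most $\Var(G)$. Hence, with $f_V$ the density of $V$,
\[
\E\{(1+\|G\|)^{2dk}\mid V=y\}\,f_V(y)\le\kappa(1+\|y\|)^{2dk}e^{-\|y\|^2/\kappa}\le\kappa\prod_{i\le k}e^{-\|b_i\|}.
\]
Conditioning on $V$ and using $\int\delta_\eps(x)\delta_\eps(x+u)\dd x\le2^d\delta_{2\eps}(u)$, we obtain
\[
\E\{\xi_\eps(\bt)\xi_\eps(\bs)\}
\le\kappa\prod_{i\le k}\iint\delta_\eps(x)\,\delta_\eps(x+r_ib)\,(\|b\|+r_i^\alpha)\,e^{-\|b\|}\dd x\dd b
\le\kappa\prod_{i\le k}L_\eps(z_i),
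\]
where
\[
L_\eps(z)=\int_{\R^d}\delta_{2\eps}(\|z\|b)\,(\|b\|+\|z\|^\alpha)\,e^{-\|b\|}\dd b .
\]

\paragraph{Step 3: the kernel has bounded mass.}
The function $\delta_{2\eps}(\|z\|b)=\delta_{2\eps}(\|b\|z)$ has integral $\|b\|^{-d}$ in $z$ and integral $\|z\|^{-d}$ in $b$. Integrate the term with $\|b\|$ first in $z$, and the term with $\|z\|^\alpha$ first in $b$. This gives
\[
\int_{\|z\|\le1}L_\eps(z)\dd z\le\int_{\R^d}\|b\|^{1-d}e^{-\|b\|}\dd b+\int_{\|z\|\le1}\|z\|^{\alpha-d}\dd z ,
\]
which is finite and free of $\eps$. Therefore
\[
\E\{\Phi_\eps(h)^2\}\le\kappa\int_U\int_U\frac{h(\bt)^2+h(\bs)^2}{2}\prod_{i\le k}L_\eps(s^{(i)}-t^{(i)})\dd\bs\dd\bt\le\kappa\|h\|_2^2 ,
\]
as claimed. \qed

\section{Proof of Proposition~\ref{prop:chaos}}\label{app:chaos}

We compute the limit of $\Phi_\eps(h)$ twice, almost surely and weakly in $L^2$. The first computation is Kac's counting formula, which we prove for completeness.

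\subsection{Auxiliary result}

\begin{lemma}\label{lem:kac}
Almost surely, $\bY_\cL$ is locally finite and $\Phi_\eps(h)\to\Phi(h)$ as $\eps\to0$ for all $h$ in the space $C_c(T)$ of continuous functions with compact support in $T$.
\end{lemma}

\begin{proof}
Let $B$ be an open ball. The expectation of $\int_B\delta_\eps\{X'(t)\}\dd t$ is bounded in $\eps$, because $X'(t)$ has a bounded density. By Fatou's lemma, the lower limit of this integral as $\eps\to0$ is almost surely finite. If $t_0\in B$ is a critical point, the substitution $t=t_0+\eps z$ and Fatou's lemma show that the lower limit is at least $\int_{\R^d}\delta_1\{X''(t_0)z\}\dd z$. This is infinite when $X''(t_0)$ is singular. So almost surely all critical points are non-degenerate.

A compact set $F\subset\R^d$ then contains finitely many critical points. They have disjoint neighborhoods on which $X'$ is a diffeomorphism and $\iota_\cL(X'')$ is constant, and $\|X'\|$ is bounded away from zero on the rest of $F$. Substituting $v=X'(t)$ in each neighborhood shows that $\xi_\eps(t)\dd t$ converges vaguely to the counting measure of $\bY_\cL$. Vague convergence passes to product measures, which gives the claim on $T_2$ as well.
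\end{proof}

\subsection{Proof of the proposition}

\paragraph{Step 1: the coefficients.}
By~\eqref{eq:nd}, $p_\bt(x)\le\kappa\exp\{-\|A(\bt)x\|^2/2\}$ and $\|A(\bt)x\|^2\ge\|x\|^2/\kappa$. By~\eqref{eq:cramer}, the integrand in~\eqref{eq:da} is thus at most $\kappa\sqrt{a!}\,J(m)e^{-\|m\|^2/\kappa}$ in absolute value. Hence $d_a(\bt;v)$ is continuous in $v$ and $|d_a(\bt;v)|\le\kappa/\sqrt{a!}$. The Hermite coefficients of $\xi_\eps(\bt)$, as a function of $\check Y(\bt)$, are
\[
d_{a,\eps}(\bt)=\frac1{a!}\E\big[\xi_\eps(\bt)H_{\otimes a}\{\check Y(\bt)\}\big]=\int d_a(\bt;v)\prod_{i\le k}\delta_\eps(v_i)\dd v .
\]
They satisfy the same bound and tend to $d_a(\bt)$ as $\eps\to0$.

\paragraph{Step 2: the weak limit.}
Let $\mathcal K_q\subset L^2$ be the closed span of the variables $H_{\otimes a}\{\check Y(\bt)\}$ with $|a|=q$ and $\bt\in T$. These spaces are mutually orthogonal by the diagram formula. Let $h$ be a test function vanishing outside $N$ cells. For fixed $\eps$, $\E\{\xi_\eps(\bt)^2\}$ is bounded in $\bt$, so the Hermite expansion of $\xi_\eps(\bt)$ can be integrated term by term:
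\[
\Phi_\eps(h)=\sum_{q\ge0}\int_Th(\bt)\sum_{|a|=q}d_{a,\eps}(\bt)H_{\otimes a}\{\check Y(\bt)\}\dd\bt\quad\text{in }L^2 .
\]
The $q$th term lies in $\mathcal K_q$. It tends to $\Pi_q(h)$ in $L^2$ by Step~1 and dominated convergence. Lemma~\ref{lem:local} gives $\E\{\Phi_\eps(h)^2\}\le\kappa N\|h\|_2^2$, so by Fatou's lemma
\begin{equation}\label{eq:bessel}
\sum_{q\ge0}\E\{\Pi_q(h)^2\}\le\kappa N\|h\|_2^2 .
\end{equation}
Thus $\Pi(h)=\sum_{q\ge0}\Pi_q(h)$ exists in $L^2$. A bounded family in $\bigoplus_q\mathcal K_q$ whose components converge is weakly convergent, so $\Phi_\eps(h)\to\Pi(h)$ weakly in $L^2$.

\paragraph{Step 3: identification.}
Let $h\in C_c(T)$. By Lemma~\ref{lem:kac} and boundedness in $L^2$, $\Phi_\eps(h)\to\Phi(h)$ in $L^1$. Hence $\Phi(h)=\Pi(h)$ almost surely. Taking expectations, the measures $B\mapsto\E\{\Phi(\one_B)\}$ and $d_0(\bt)\dd\bt$ agree on $C_c(T)$ and are therefore equal. In particular $\E|\Phi(h)|\le\kappa\int_T|h|$ for all test functions.

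Any test function $h$ is the limit in $L^2(T)$ of functions $h_l\in C_c(T)$ vanishing outside a fixed finite union of cells. Then $\Phi(h_l)\to\Phi(h)$ in $L^1$ by the last bound, and $\Pi(h_l)\to\Pi(h)$ in $L^2$ by~\eqref{eq:bessel}. So $\Phi(h)=\Pi(h)$. The final claim of the proposition is~\eqref{eq:bessel} with $N=1$. \qed

\section{Proof of Proposition~\ref{prop:cov}}\label{app:cov}

Let $w(j)\in[0,1]$ be the supremum of the absolute covariance between a coordinate of $\check Y(\bt)$ and a coordinate of $\check Y(\bs)$, over $\bt\in\Delta_j$ and $\bs\in\Delta_0$. By stationarity, $w$ is even and $w(i-j)$ is the corresponding supremum for $\Delta_i$ and $\Delta_j$.

For $\bt\in\Delta_j$ and $\bs\in\Delta_0$, the entries of $\Cov\{\check X(\bt),\check X(\bs)\}$ are, up to sign, derivatives of $c$ of orders two to four at points $x$ with $\|x\|\ge\|j\|-\sqrt d-2R_0$. By the chain rule, such a derivative is a sum over $p=1,\dots,4$ of $c_2^{(p)}(\|x\|^2)$ times a polynomial in $x$ of degree at most $p$. By \cond4 it is bounded by $\kappa\,\Xi(\|x\|)$ when $\|x\|\ge1$. Since $A(\bt)$ is bounded by~\eqref{eq:nd}, we get $w(j)\le\kappa\,\Xi(\|j\|/2)$ for large $\|j\|$, and so
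\begin{equation}\label{eq:w}
\sum_{j\in\Z^d}w(j)<\infty .
\end{equation}

Next, since $q!/a!\ge1$ for $|a|=q$, Proposition~\ref{prop:chaos} and the multinomial theorem give
\[
\sqrt{q!}\sum_{|a|=q}|d_a(\bt)|\le\kappa\sum_{|a|=q}\sqrt{\frac{q!}{a!}}\le\kappa\sum_{|a|=q}\frac{q!}{a!}\le\kappa(2D)^q .
\]
For $\bt\in\Delta_i$ and $\bs\in\Delta_j$, each expectation in the sum defining $\gamma_q(\bt,\bs)$ consists of $q!$ diagrams of absolute weight at most $w(i-j)^q$. Therefore
\begin{equation}\label{eq:gamma}
|\gamma_q(\bt,\bs)|\le\kappa\{4D^2w(i-j)\}^q .
\end{equation}

If $4D^2w(i-j)\le1/2$, we sum this geometric series over $q\ge1$ and integrate against $|h(\bt)\tilde h(\bs)|$. As cells have finite measure, \eqref{eq:cov} follows with $\omega(i-j)=\kappa\,w(i-j)$. By~\eqref{eq:w}, only finitely many values of $i-j$ remain. For these, the Cauchy-Schwarz inequality and~\eqref{eq:bessel} give~\eqref{eq:cov} with $\omega(i-j)=\kappa$. The resulting $\omega$ is summable.

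Finally, for any test function $h$, Proposition~\ref{prop:chaos} and~\eqref{eq:cov} yield
\[
\Var\{\Phi(h)\}\le\sum_{i,j}\omega(i-j)\|h\one_{\Delta_i}\|_2\|h\one_{\Delta_j}\|_2\le\|h\|_2^2\sum_j\omega(j),
\]
which is~\eqref{eq:var}. \qed

\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

\subsection{Proof of Theorem~\ref{thm:clt}(i)}

\paragraph{Step 1: edge effects.}
For $k=1,2$ we have $n^{d/2}\Phi_{k,n}=\Phi(h_{k,n})$, where $h_{k,n}$ equals $n^{d/2}\phi_{k,n}$ on $T_k\cap W_n^k$ and zero elsewhere. Define functions $f_k$ on $\R^d$ and $\psi_k$ on $T$ by
\[
f_1=\phi_1,\qquad f_2=\one_{W_1},\qquad \psi_1=\one_{T_1},\qquad \psi_2(\bt)=\phi_2(\|t^{(1)}-t^{(2)}\|)\one_{T_2}(\bt).
\]
Both $f_k$ are bounded and vanish almost everywhere outside $W_1$. Let $f_{k,n}$ be the step function obtained by averaging $f_k$ over each cube $\{j+[0,1)^d\}/n$, so that $f_{k,n}\to f_k$ in $L^2(\R^d)$. Put
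\[
\bar h_{k,n}=n^{-d/2}\sum_{j\in\Z^d}f_{k,n}(j/n)\,\psi_k\one_{\Delta_j}.
\]

We claim that $\|h_{k,n}-\bar h_{k,n}\|_2\to0$. For $k=1$ this norm equals that of $n^d\phi_{1,n}(n\,\cdot)-f_{1,n}$, which tends to zero by~\eqref{eq:phi1}. For $k=2$, the denominator in~\eqref{eq:phi2} is $n^d\{1+O(1/n)\}$ uniformly on $T_2$. So $n^{d/2}(h_{2,n}-\bar h_{2,n})$ is $O(1)$ on the $O(n^{d-1})$ cells $\Delta_j$ with $j$ within distance $R+\sqrt d$ of $\partial W_n$. It is $O(1/n)$ on the other cells with $j\in W_n$, and zero on the rest. The squared norm is thus $O(1/n)$.

By~\eqref{eq:var}, it now suffices to prove (i) with $n^{d/2}\mathring\Phi_n$ replaced by the vector $S_n$ with coordinates $\sum_{q\ge1}\Pi_q(\bar h_{k,n})$, $k=1,2$.

\paragraph{Step 2: covariances.}
For $I\subseteq\{1,2,\dots\}$, let $S_n^I$ be defined like $S_n$ but with the sum restricted to $q\in I$. For $k,l\in\{1,2\}$, let $c_q^{kl}(j)=\Cov\{\Pi_q(\psi_k\one_{\Delta_j}),\Pi_q(\psi_l\one_{\Delta_0})\}$. By~\eqref{eq:cov},
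\begin{equation}\label{eq:sum}
\sum_{q\ge1}\sum_{j\in\Z^d}|c_q^{kl}(j)|<\infty .
\end{equation}
Orthogonality and stationarity give
\[
\Var(S_n^I)_{kl}=\sum_{q\in I}\sum_{j\in\Z^d}c_q^{kl}(j)\int_{\R^d}f_{k,n}(x+j/n)f_{l,n}(x)\dd x .
\]
The integral is bounded uniformly in $j$ and $n$, and tends to $\int f_kf_l$ for fixed $j$. By dominated convergence,
\begin{equation}\label{eq:limit}
\Var(S_n^I)\to\sum_{q\in I}\Gamma_q,\qquad\text{where }(\Gamma_q)_{kl}=\Big(\int f_kf_l\Big)\sum_{j\in\Z^d}c_q^{kl}(j),
\end{equation}
and $\sum_q\Gamma_q$ converges absolutely by~\eqref{eq:sum}. Moreover,
\[
\sum_{j\in\Z^d}c_q^{kl}(j)=\int_{\Delta_0}\int_T\psi_k(\bt)\psi_l(\bs)\gamma_q(\bt,\bs)\dd\bt\dd\bs,
\]
where the integral converges absolutely by~\eqref{eq:w} and~\eqref{eq:gamma}. The inner integral is invariant under translation of $\bs$, so we may put the last point of $\bs$ at the origin. This gives the $q$th terms of \eqref{eq:V1}--\eqref{eq:V2}. Hence $\sum_{q\ge1}\Gamma_q=\Sigma(\phi_1,\phi_2)$, and the convergence of the covariance matrix is proved.

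\paragraph{Step 3: polynomials.}
Fix $Q\ge1$ and $\beta\in\R^2$, and let $I=\{1,\dots,Q\}$. Then $\beta^\top S_n^I=\int_Th_n(\bt)P(\bt)\dd\bt$, where $P=P_1+\dots+P_Q$ and $h_n=\beta_1\bar h_{1,n}+\beta_2\bar h_{2,n}$. The function $h_n$ is uniformly $O(n^{-d/2})$ and vanishes outside $O(n^d)$ cells. For $p\ge3$, the $p$th cumulant of $\beta^\top S_n^I$ is
\[
\int_{T^p}h_n(\bt_1)\cdots h_n(\bt_p)\,\mathrm{cum}\{P(\bt_1),\dots,P(\bt_p)\}\dd\bt_1\cdots\mathrm d\bt_p .
\]
By Section~\ref{sec:hermite}, the joint cumulant is a finite linear combination, with bounded coefficients, of weights of connected diagrams. Each such diagram contains a spanning tree of $\{1,\dots,p\}$, and the covariances outside the tree are at most one in absolute value. So for $\bt_l\in\Delta_{j_l}$, $l=1,\dots,p$,
\[
|\mathrm{cum}\{P(\bt_1),\dots,P(\bt_p)\}|\le\kappa_{p,Q}\sum_{\text{trees }\tau}\ \prod_{\{l,l'\}\in\tau}w(j_l-j_{l'}).
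\]
For each tree, summing over $j_2,\dots,j_p$ one leaf at a time gives $\{\sum_jw(j)\}^{p-1}<\infty$. There are $O(n^d)$ relevant values of $j_1$. The $p$th cumulant is therefore $O(n^{d-pd/2})$ and tends to zero. By~\eqref{eq:limit} and the method of moments, $\beta^\top S_n^I$ converges in distribution to $\mathcal N(0,\sigma_Q^2)$, where $\sigma_Q^2=\sum_{q\le Q}\beta^\top\Gamma_q\beta$.

\paragraph{Step 4: conclusion.}
Apply~\eqref{eq:limit} to $\{Q+1,Q+2,\dots\}$. Together with Step~3 and $|e^{\mathrm ix}-e^{\mathrm iy}|\le|x-y|$, this gives
\[
\limsup_{n\to\infty}\big|\E\exp(\mathrm i\beta^\top S_n)-\exp(-\sigma_Q^2/2)\big|\le\Big(\sum_{q>Q}\beta^\top\Gamma_q\beta\Big)^{1/2}.
\]
As $Q\to\infty$, the right-hand side tends to zero and $\sigma_Q^2\to\beta^\top\Sigma(\phi_1,\phi_2)\beta$. Since $\beta$ is arbitrary, (i) follows. \qed

\subsection{Proof of Theorem~\ref{thm:clt}(ii)}\label{app:ii}

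Let $\Phi_{2,n}^j$ be the bilinear statistic with $\phi_2=\one_{[\eta,r_j]}$, and let $M_n=(\hat\rho_\cL,\Phi_{2,n}^1,\dots,\Phi_{2,n}^m)^\top$. By Proposition~\ref{prop:chaos}, $d_0$ equals the intensity $\rho_\cL$ on $T_1$ and the second order intensity $\rho_\cL^2g_\cL$ on $T_2$. Hence
\[
\E(M_n)=\mu=\{\rho_\cL,\ \rho_\cL^2K_{\eta,\cL}(r_1),\dots,\rho_\cL^2K_{\eta,\cL}(r_m)\}^\top .
\]
Also $\rho_\cL>0$ by~\eqref{eq:da}, since $J$ is positive on a nonempty open set.

A linear combination of the $\Phi_{2,n}^j$ is again a statistic of the form~\eqref{eq:phi2}. By (i) and the Cram\'er-Wold device, $n^{d/2}(M_n-\mu)$ therefore converges in distribution to $\mathcal N(0,\Lambda)$. For $\beta=(\beta_0,\dots,\beta_m)^\top$, the matrix $\Lambda$ is determined by
\[
\beta^\top\Lambda\beta=\mathcal V(\phi_1)+2\,\mathcal C(\phi_1,\phi_2)+\mathcal V(\phi_2),\qquad
\phi_1=\beta_0\one_{W_1},\quad\phi_2=\sum_{j=1}^m\beta_j\one_{[\eta,r_j]} .
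\]
The estimators are the image of $M_n$ under $(x_0,\dots,x_m)\mapsto(x_0,x_1/x_0^2,\dots,x_m/x_0^2)$, which is differentiable at $\mu$. The delta method gives (ii) with covariance matrix $F\Lambda F^\top$, where
\[
F=\begin{pmatrix}1&0\\-2\rho_\cL^{-1}K&\rho_\cL^{-2}I_m\end{pmatrix},\qquad K=\{K_{\eta,\cL}(r_1),\dots,K_{\eta,\cL}(r_m)\}^\top ,
\]
and $I_m$ is the identity matrix. \qed

\end{document}
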